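\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ba}{\mathfrak{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}{\overline}
\newcommand{\raw}{\rightarrow}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\nw}{\mathrm{new}}
\newcommand{\fr}{Fra\"{i}ss\'{e}}
\newcommand{\nes}{Ne\v{s}et\v{r}il}
\newcommand{\mas}{Ma\v{s}ulovi\'{c}}
\newcommand{\bart}{Barto\v{s}ov\'{a}}
\newcommand{\hub}{Hubi\v{c}ka}

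\title{Ramsey Transfer to Local Semi-Retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scow proved that semi-retractions transfer the Ramsey property between locally finite ordered structures. We extend this theorem to {\it local semi-retractions} and prove a converse: any transfer that pulls colorings back and pushes homogeneous copies forward, such as a pre-adjunction, yields a local semi-retraction. We determine exactly which ordered free amalgamation classes in finite relational signatures inherit the Ramsey property in this way from the dual Ramsey theorem. The ordered $K_n$-free graphs do so if and only if $n \leq 4$. Finally, given any countable structure $\B$ with the Ramsey property, we construct an $\aleph_0$-categorical structure with the Ramsey property that is not a local semi-retraction of $\B$. In particular, there is no strongest Ramsey class in the sense of Dasilva Barbosa and \mas.
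\end{abstract}

\maketitle

\section{introduction}

A class of finite structures has the \emph{Ramsey property (RP)} if for any members $C, D$ and any $k$ there is a member $Z$ such that every $k$-coloring of the embeddings of $C$ into $Z$ is constant within some copy of $D$. The naturally ordered finite Boolean algebras have RP by the dual Ramsey theorem of Graham and Rothschild \cite{gr,kpt}. The ordered $K_n$-free graphs have RP by the \nes--R\"{o}dl theorem \cite{nr}, as does any relational free amalgamation class expanded by arbitrary linear orders. Direct proofs of RP tend to be laborious, so one often tries to deduce a new case from an old one.

Scow \cite[Corollary 3.7]{sc} gave a mechanism for doing this: if $\A$ and $\B$ are locally finite ordered structures, $\A$ is a semi-retraction of $\B$, and the age of $\B$ has RP, then the age of $\A$ has RP. This suggests the following.

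\begin{quest}\label{qu}
Which transfers of RP come from semi-retractions, and which Ramsey classes can be reached from a given one?
\end{quest}

\bart\ and Scow \cite{bs} weakened the side conditions in Scow's theorem, extended it to Ramsey degrees, and characterized semi-retractions in terms of RP under additional hypotheses. They also showed that semi-retractions give \emph{pre-adjunctions} in the sense of \mas\ \cite{ma}, and asked about the converse (\cite[Question 6.6]{bs}, recorded as open in \cite{prss}). Pre-adjunctions are in turn generalized by Solecki's notion of modeling \cite{so}; see also \cite{ju}.

Work on the second half of Question \ref{qu} has centered on the ordered atomless Boolean algebra $\Ba$, or equivalently on parameter words. Pr\"{o}mel and Voigt used parameter words to obtain RP for ordered graphs (see \cite[Theorem 12.13]{pr}), and \hub\ \cite{hu} used them to treat triangle-free graphs. Pinsker, Rydval, Sch\"{o}bi and Spiess \cite{prss} proved that the random ordered graph is a semi-retraction of $\Ba$. Dasilva Barbosa and \mas\ \cite{dm} compared Ramsey classes by means of pre-adjunctions, and put forward the hypothesis that the dual Ramsey theorem is the strongest finite Ramsey statement.

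In this paper we introduce \emph{local semi-retractions} (Definition \ref{lsr}). After the preliminaries in Section 2, we show in Section 3 that they transfer RP between arbitrary structures, and that no weaker hypothesis supports a transfer by pulling back colorings (Theorem \ref{main}). The transfer itself follows the usual pattern; the new point is the converse, which allows us to prove that certain transfers do not exist. In Section 4 we characterize the cases of the \nes--R\"{o}dl theorem, in finite signatures, that transfer from $\Ba$ (Theorem \ref{range}). In Section 5 we show that no countable structure with RP reaches all $\aleph_0$-categorical structures with RP (Theorem \ref{nouniv}). Thus the hypothesis of \cite{dm} fails, and it cannot be repaired by choosing another theorem. In Section 6 we deduce that the ordered $K_n$-free graphs are reached from $\Ba$ exactly when $n \leq 4$, and we settle the same question for hypergraphs. We also check there that local semi-retractions are strictly more general than both semi-retractions and pre-adjunctions.

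\section{preliminaries}

\subsection{Notation and conventions}

\subsubsection{Types}
Tuples are finite, and a \emph{type} is always a complete quantifier-free type. We write $\ov{a} \sim \ov{b}$ if $\ov{a}$ and $\ov{b}$ have the same type. For subsets $X,Y$ of a structure, not necessarily substructures, $\Emb(X,Y)$ is the set of maps $u: X \raw Y$ such that $u(\ov{x}) \sim \ov{x}$ for all $\ov{x}$ from $X$. We call these maps \emph{embeddings} and their ranges \emph{copies} of $X$. A structure has \emph{few types} if it realizes finitely many $n$-types for each $n$. By $\B^d$ we mean the structure on the $d$-tuples from $\B$ that has an $n$-ary relation for each $dn$-type of $\B$.

\subsubsection{Free amalgamation}
If two relational structures agree on their intersection, their \emph{free amalgam} is their union, with no further relations. A \emph{free amalgamation class} is a class $\K$ of finite relational structures that has a nonempty member and is closed under isomorphisms, substructures and free amalgams, including disjoint unions. We write $\K^<$ for the class of all expansions of members of $\K$ by a linear order.

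\begin{obs}\label{pull}
Let $\K$ be a free amalgamation class, $D \in \K$, $S$ a finite set and $h: S \raw D$. Define the \emph{pullback} of $D$ to $S$ by letting $R(\ov{s})$ hold when $R(h(\ov{s}))$ holds and $h$ is injective on the set of entries of $\ov{s}$. Pullbacks commute with restriction to subsets of $S$. They belong to $\K$, by induction: if $s \neq s'$ and $h(s)=h(s')$, the pullback is the free amalgam of its restrictions to $S \setminus \{s\}$ and $S \setminus \{s'\}$.
\end{obs}

\subsection{Ramsey notions}

\begin{dfn}\label{rp}
For finite subsets $C,D,Z$ of a structure $\A$, write $Z \raw (D)^C_k$ if for every $k$-coloring of $\Emb(C,Z)$ there is $v \in \Emb(D,Z)$ such that $v \circ \Emb(C,D)$ is monochromatic. We say that $\A$ has \emph{RP} if such a $Z$ exists for all $C,D,k$.
\end{dfn}

For a locally finite ordered structure, this is the usual RP of its age, as in \cite{sc}. In general it is a finitary form of RP for embeddings (compare \cite{mp}), and it differs from the property of finitely generated substructures used in \cite{bs}. The next proposition is standard; part (2) is \nes's amalgamation argument \cite{ne}.

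\begin{prop}\label{std}
Suppose that $\A$ has RP.
\begin{enumerate}
\item For all finite $E \subseteq \A$ and all $n,k$ there is a finite $Y \subseteq \A$ such that, for every $k$-coloring of the tuples of length at most $n$ from $Y$, there is a copy of $E$ in $Y$ on which the color of a tuple depends only on its type.
\item Every finite subset of $\A$ has a copy $C$, contained in a finite set $D$, such that whenever $\ov{c} \sim \ov{c}'$ are from $C$, some $e \in \Emb(C,D)$ sends $\ov{c}$ to $\ov{c}'$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), iterate Definition \ref{rp}, once for each type of length at most $n$ realized in $E$.

For (2), start with $D=C$ and treat the finitely many pairs $\ov{c} \sim \ov{c}'$ of injective tuples in turn. Let $X$ be the set of entries of $\ov{c}$, and take $Z \raw (D)^X_2$. Color a member of $\Emb(X,Z)$ according to whether it extends to a member of $\Emb(C,Z)$, and let $v$ be homogeneous. Since $\ov{c} \mapsto v(\ov{c})$ extends, so does $\ov{c} \mapsto v(\ov{c}')$. Replacing $(C,D)$ by $(v(C),Z)$ takes care of this pair and preserves the earlier ones.
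\end{proof}

\begin{obs}\label{pigeon}
Suppose that each finite subset of a set admits at least one of a fixed finite list of options, and that an option admitted by $Y$ is admitted by all subsets of $Y$. Then a single option is admitted by all finite subsets. Otherwise, the union of one counterexample for each option would admit none.
\end{obs}

A relational structure is \emph{irreducible} if any two distinct elements occur together in a tuple of some relation. A \emph{homomorphism-embedding} is a homomorphism that is an embedding on each irreducible substructure. We use the following result in Section 5. It is \cite[Theorem 2.11]{hn}, applied inside the Ramsey class of all finite ordered $L$-structures.

\begin{thm}[\hub--\nes]\label{hn}
Let $L$ be a relational signature containing $<$, and let $\K$ be a hereditary class of finite linearly ordered $L$-structures with strong amalgamation. Suppose that for every finite linearly ordered $L$-structure $Z_0$ there is $n$ such that a finite $L$-structure $Z$ has a homomorphism-embedding to a member of $\K$ whenever
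\begin{enumerate}
\item $Z$ has a homomorphism-embedding to $Z_0$,
\item every irreducible substructure of $Z$ is in $\K$, and
\item every substructure of $Z$ with at most $n$ elements has a homomorphism-embedding to a member of $\K$.
\end{enumerate}
Then $\K$ has RP.
\end{thm}

\section{transfer by local semi-retractions}

We first recall the two mechanisms to be compared. A map $h$ is \emph{qftp-respecting} if $\ov{a} \sim \ov{b}$ implies $h(\ov{a}) \sim h(\ov{b})$. Following \cite{sc}, $\A$ is a \emph{semi-retraction} of $\B$ if there are qftp-respecting injections $g: \A \raw \B$ and $f: \B \raw \A$ whose composite $f \circ g$ is an embedding.

Following \cite{ma}, a \emph{pre-adjunction} from $\age(\A)$ to $\age(\B)$ consists of maps on objects $F: \age(\A) \raw \age(\B)$ and $H: \age(\B) \raw \age(\A)$, together with maps
$$\Phi: \Emb(F(C),Y) \raw \Emb(C,H(Y)).$$
It is required that for all embeddings $u: F(D) \raw Y$ and $e: C \raw D$ there is an embedding $s: F(C) \raw F(D)$ with $\Phi(u \circ s) = \Phi(u) \circ e$.

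The next definition retains only what is needed to pull a coloring back from $\A$ to $\B$ and to push a homogeneous copy forward. Conditions of this kind appear in \cite{so,ju}.

\begin{dfn}\label{red}
We say that $\A$ \textbf{reduces to} $\B$ if for all finite $C,D \subseteq \A$ there are finite $C^\#, D^\# \subseteq \B$ with the following property. For every finite $Y \subseteq \B$ there is a map $\varphi: \Emb(C^\#,Y) \raw \Emb(C,\A)$ such that for each $u \in \Emb(D^\#,Y)$ there is $v \in \Emb(D,\A)$ with
$$v \circ \Emb(C,D) \subseteq \varphi\big(u \circ \Emb(C^\#,D^\#)\big).$$
\end{dfn}

\begin{obs}\label{pa}
If $\A$ and $\B$ are locally finite and there is a pre-adjunction from $\age(\A)$ to $\age(\B)$, then $\A$ reduces to $\B$. Indeed, pass to the substructures generated by $C,D,Y$, and take $C^\#=F(C)$, $D^\#=F(D)$ and $\varphi=\Phi$.
\end{obs}

For $Y \subseteq \B$, let $Y^*$ be the set of \emph{tagged tuples} $(i,\ov{y})$, where $i \in \omega$ and $\ov{y}$ is a tuple from $Y$. Embeddings act on tagged tuples entrywise and fix the tags. Two tuples from $\B^*$ have the same type if an embedding sends one to the other.

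\begin{dfn}[local semi-retractions]\label{lsr}
A \textbf{chart} for a finite set $C \subseteq \A$ consists of a finite set $E \subseteq \B$ and finite nonempty sets $g(c) \subseteq E^*$, for $c \in C$, such that:
\begin{enumerate}[label=(\roman*)]
\item for every $\ov{c}$ from $C$ there is $\ov{x}$ from $E^*$ such that, for all $\ov{c}' \sim \ov{c}$ from $C$, the set $\prod_j g(c'_j)$ contains a tuple of the same type as $\ov{x}$;
\item for every finite $Y \subseteq \B$ there is $f: Y^* \raw \A$ such that, for all $u \in \Emb(E,Y)$, the composite $f \circ u \circ g$ is single-valued and is an embedding of $C$ into $\A$.
\end{enumerate}
We say that $\A$ is a \textbf{local semi-retraction} of $\B$ if every finite subset of $\A$ has a chart.
\end{dfn}

\begin{obs}\label{srlsr}
When $g$ is single-valued, (i) says that $g$ is qftp-respecting. If $\A$ is a semi-retraction of $\B$, or of some $\B^d$, via $g$ and $f$, then the finite restrictions of $g$ give charts, because $f(u(g(\ov{c}))) \sim f(g(\ov{c})) \sim \ov{c}$.
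\end{obs}

\begin{thm}\label{main}
Let $\A$ and $\B$ be any structures, and suppose that $\B$ has RP.
\begin{enumerate}
\item If $\A$ is a local semi-retraction of $\B$, then $\A$ has RP.
\item $\A$ is a local semi-retraction of $\B$ if and only if $\A$ reduces to $\B$.
\item If these equivalent conditions hold and $\B$ has few types, then the charts may be chosen with $g$ single-valued.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Charts give a reduction.} Given $C$ and $D$, take a chart $(E,g)$ for $C \cup D$. Let $\ov{c}$ enumerate $C$ and let $\ov{x}$ be as in (i). Let $C^\#$ be the set of elements occurring in $\ov{x}$, and let $D^\#=E$. Given $Y$, take $f$ as in (ii). Let $\varphi(w)$ be the map $\ov{c} \mapsto f(w(\ov{x}))$ if this is an embedding, and the inclusion otherwise. For $u \in \Emb(E,Y)$, let $v$ be the restriction of $f \circ u \circ g$ to $D$. For each $e \in \Emb(C,D)$, (i) gives $s \in \Emb(C^\#,E)$ with $s(\ov{x}) \in \prod_j g(e(c_j))$. Then $\varphi(u \circ s) = v \circ e$.

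\emph{A reduction transfers RP.} Given $C,D,k$, take $Y \raw (D^\#)^{C^\#}_k$. Fix $\varphi$ for $Y$ and one $v$ for each $u$. Let $Z$ be the finite union of the ranges of these maps $v$ and of all $\varphi(w)$. If $\chi$ is a $k$-coloring of $\Emb(C,Z)$, some $u$ is homogeneous for $\chi \circ \varphi$, and the corresponding $v$ is homogeneous for $\chi$. This proves (1).

\emph{A reduction gives charts.} We have just seen that $\A$ has RP. It suffices to find a chart for some copy of each finite set, so let $C = \{c_0,\ldots,c_{n-1}\}$ and $D$ be as in Proposition \ref{std}(2). Take $C^\#,D^\#$ from Definition \ref{red}. Say that a finite $Y \subseteq \B$ \emph{admits} a function
$$s: \Emb(C,D) \raw \Emb(C^\#,D^\#)$$
if there is $\varphi: \Emb(C^\#,Y) \raw \Emb(C,\A)$ such that for each $u \in \Emb(D^\#,Y)$ there is $v \in \Emb(D,\A)$ with
\begin{equation}\label{uniform}
\varphi(u \circ s(e)) = v \circ e \quad \text{for all } e \in \Emb(C,D).
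\end{equation}
Every $Y$ admits some $s$. To see this, let $k$ be the number of functions $s$, take $Z \raw (Y)^{D^\#}_k$, and take $\varphi$ for $Z$ from Definition \ref{red}. Each $u \in \Emb(D^\#,Z)$ satisfies \eqref{uniform} for some $s$ and $v$. Color $u$ by such an $s$. If $w \in \Emb(Y,Z)$ is homogeneous, then $t \mapsto \varphi(w \circ t)$ is the required map for $Y$.

By Observation \ref{pigeon}, one $s$ is admitted by all $Y$. Let $\ov{z}$ enumerate $C^\#$, let $E=D^\#$, and put
$$g(c) = \{ (i, s(e)(\ov{z})) \mid i<n,\ e \in \Emb(C,D),\ e(c_i)=c \}.$$
Let $\ov{c} = (c_{i_j})_j$. Every $\ov{c}' \sim \ov{c}$ from $C$ has the form $e(\ov{c})$, and then $\big((i_j,s(e)(\ov{z}))\big)_j$ lies in $\prod_j g(c'_j)$. The type of this tuple does not depend on $e$, so (i) holds. Given $Y$, take $\varphi$ as in \eqref{uniform}, put $f(i,w(\ov{z})) = \varphi(w)(c_i)$ for $w \in \Emb(C^\#,Y)$ and $i<n$, and extend $f$ arbitrarily. By \eqref{uniform}, $f \circ u$ sends every member of $g(c)$ to $v(c)$. So (ii) holds, and (2) is proved.

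\emph{Single-valued charts.} Let $(E,g)$ be a chart for $C$. Let $T \subseteq \B^*$ consist of all tagged tuples whose tag and length are those of a member of some $g(c)$. For each $n$ there are finitely many types of $n$-tuples from $T$. Proposition \ref{std}(1) applies to these tuples, since each is an ordinary tuple together with one of finitely many lists of tags and lengths.

Given $Y$, take $f$ as in (ii) for a sufficiently large set $Z$, and color the pairs from $T \cap Z^*$ according to whether $f$ identifies their entries. Composing $f$ with a suitable embedding $Y \raw Z$, we get a map as in (ii) for $Y$ whose kernel on $T \cap Y^*$ is defined by a set of $2$-types. By Observation \ref{pigeon}, one set of $2$-types serves for all $Y$. It defines an equivalence relation $\approx$ on $T$ that is preserved by embeddings. By (ii), each $g(c)$ lies in one class.

Let $\sigma: T \raw T$ select a representative of each class. Color each tuple $\ov{x}$ from $T$ of length at most $|C|$ by the type of $\sigma(\ov{x})$. Take $u_0 \in \Emb(E,\B)$ such that on $T \cap u_0(E)^*$ the color depends only on the type. Then $g' = \sigma \circ u_0 \circ g$ is single-valued, and it is qftp-respecting by (i). Let $E'$ be a finite set containing $u_0(E)$ and all elements occurring in $g'(C)$. Given $Y$, take $f$ as in (ii) with kernel $\approx$ on $T \cap Y^*$. For $u \in \Emb(E',Y)$ we have $f \circ u \circ g' = f \circ (u \circ u_0) \circ g$, which is an embedding. So $(E',g')$ is a chart.
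\end{proof}

\section{transfer from the atomless Boolean algebra}

Let $\Ba$ be the \fr\ limit of the lexicographically ordered Boolean algebras $\{0,1\}^P$, where $P$ ranges over finite nonempty linear orders. It has few types, and its RP is the dual Ramsey theorem \cite{gr,kpt}.

Let $\ov{w}=(w_j)_j$ be a tuple of words in $\Sigma^P$, for a finite alphabet $\Sigma$. Its \emph{column} at $p \in P$ is $(w_j(p))_j$. Its \emph{pattern} $\pat(\ov{w})$ is the list of its distinct columns, in order of first occurrence. When $\Sigma=\{0,1\}$, the pattern lists the atoms of the algebra generated by $\ov{w}$ from largest to smallest. Thus two tuples from finite subalgebras of $\Ba$ have the same type exactly when they have the same pattern. The same holds in $\Ba^d$, with $\Sigma = \{0,1\}^d$.

Throughout this section, $\K$ is a free amalgamation class in a finite relational signature, and $\A$ is the \fr\ limit of $\K^<$.

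\begin{dfn}\label{partial}
A \textbf{partial $\K$-structure} is a finite set $V$ with a family of nonempty subsets, called \emph{faces}, each carrying a structure from $\K$. We require that singletons are faces, and that every nonempty subset of a face is a face with the induced structure. A \textbf{completion} is a member of $\K$ on $V$ that has every face as a substructure.

The partial structure is \textbf{consistent} if for every face $S$ there are extensions $S^v \in \K$ of $S$, on the sets $S \cup \{v\}$ for $v \in V$, with the following property: for every face $S'$, some member of $\K$ on $S \cup S'$ has $S'$ and all the $S^v$, $v \in S'$, as substructures.
\end{dfn}

\begin{thm}\label{range}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\A$ is a local semi-retraction of $\Ba$; equivalently, $\A$ reduces to $\Ba$.
\item There is a pre-adjunction from $\K^<$ to $\age(\Ba)$.
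\item $\A$ is a semi-retraction of $\Ba^d$ for some $d$.
\item Every consistent partial $\K$-structure has a completion.
\end{enumerate}
\end{thm}

Each of (b) and (c) implies (a), by Observations \ref{pa} and \ref{srlsr}. We prove the remaining implications separately.

\begin{proof}[Proof that (d) implies (b) and (c)]
Let $r \geq 2$ bound the arities. For $X \in \K^<$, let $T(X)$ be the finite set of types $p(t_1,\ldots,t_r)$ over the unordered reduct of $X$ that are realized in extensions belonging to $\K$. For $x \in X$, define a word $g_X(x)$ with positions $T(X)$: its letter at $p$ is the type of $(\ov{t},x)$ prescribed by $p$, written in the variables $\ov{t},y$. There are finitely many possible letters, and we regard them as members of $\Sigma = \{0,1\}^d$ for a fixed $d$.

\emph{Ordering the positions.} Let $\eq(p)$ be the set of formulas $t_i=x$ in $p$, where $x \in X$. Let $\nw(p)$ be the set of atomic formulas in $p$ that involve a variable not occurring in $\eq(p)$. These two sets determine $p$. Order the atomic formulas first by a fixed order on their shapes, and then lexicographically by their parameters from $X$. Order sets of formulas by declaring the larger set to be the one containing the greatest element of the symmetric difference. This order extends inclusion. Finally, order $T(X)$ lexicographically by $(\eq(p),\nw(p))$.

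Suppose that $X \subseteq X'$ and $p \in T(X)$. Free amalgamation gives an extension $p^+ \in T(X')$ with the same two sets. Any extension $p'$ of $p$ satisfies $\eq(p') \supseteq \eq(p)$, and in case of equality also $\nw(p') \supseteq \nw(p)$. Hence $p^+$ is the least extension of $p$, and $p \mapsto p^+$ is increasing. It follows that $g_X(\ov{x})$ and $g_{X'}(\ov{x})$ have the same pattern for $\ov{x}$ from $X$. We call this pattern $\pi(\ov{x})$. It depends only on the type of $\ov{x}$.

Conversely, $\pi(\ov{x})$ determines the type of $\ov{x}=(x_1,\ldots,x_l)$ when $l \leq r$. Indeed, it has a column whose $i$th letter contains $t_i=y$ for every $i \leq l$, and any such column records the unordered type of $\ov{x}$ as the type of $(t_1,\ldots,t_l)$. To recover the order, let $\mu(w)$ be the first position at which the letter of $w$ contains $t_1=y$. The position $p=\mu(g_X(x))$ has $\eq(p)=\{t_1=x\}$. So $x<x'$ if and only if $\mu(g_X(x)) < \mu(g_X(x'))$, and this comparison can be read from the pattern.

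\emph{A structure on words.} Fix a finite nonempty linear order $Q$. Declare $\{w_1,\ldots,w_l\} \subseteq \Sigma^Q$ to be a face if $l \leq r$ and $\pat(\ov{w}) = \pi(\ov{x})$ for some $\ov{x}$, and give it the unordered structure of $\ov{x}$. By the previous paragraph, this defines a partial $\K$-structure on the union $V$ of the faces. We show that it is consistent.

Given a face $S=\{w_1,\ldots,w_l\}$, choose $q \in Q$ such that $w_i(q)$ contains $t_i=y$ for every $i \leq l$. These letters have a common restriction $\rho$ to the variables $\ov{t}$. Let $v \in V \setminus S$. If $v(q)$ extends $\rho$, realize $v(q)$ by a tuple $(\ov{t},y)$, and let $S^v$ be the pullback along $w_i \mapsto t_i$, $v \mapsto y$. Otherwise let $S^v$ be the disjoint union of $S$ and $\{v\}$.

Now let $S'$ be a face, with pattern $\pi(\ov{x})$ where $\ov{x}$ enumerates $X$. Its column at $q$ is the column of $g_X(\ov{x})$ at some $p \in T(X)$. If $p$ does not extend $\rho$, then $S \cap S' = \emptyset$ and the disjoint union is as required. If $p$ extends $\rho$, realize $p$ by $\ov{t}$ in some $D \in \K$ extending $X$. Map $S'$ onto $X$ according to the enumerations, and map $w_i$ to $t_i$. The two maps agree on $S \cap S'$, since $w_i(q)$ contains $t_i=y$. The pullback of $D$ to $S \cup S'$ has $S'$ and all $S^v$, $v \in S'$, as substructures.

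By (d), $V$ has a completion. Order it so that $\mu(w)<\mu(w')$ implies $w<w'$, and extend it to a structure $H(Q) \in \K^<$ on all of $\Sigma^Q$. Since the arities are at most $r$, for tuples of any length we have
\begin{equation}\label{decode}
\pat(\ov{w}) = \pi(\ov{x}) \ \Rightarrow\ \text{$\ov{w}$ has the type of $\ov{x}$ in $H(Q)$.}
\end{equation}

For (b), put $F(X) = \{0,1\}^{T(X)}$ and send $\{0,1\}^Q$ to $H(Q)$. Let $\Phi(u) = u \circ g_X$, which is an embedding by \eqref{decode}. An embedding $e: X \raw X'$ gives a restriction map $T(X') \raw T(X)$. By the properties of $p \mapsto p^+$, this induces an embedding $F(e): F(X) \raw F(X')$ with $F(e) \circ g_X = g_{X'} \circ e$. Hence $\Phi(u \circ F(e)) = \Phi(u) \circ e$.

For (c), embed the direct limit of the $F(X)$, for finite $X \subseteq \A$, into $\Ba$. The maps $g_X$ then combine to a qftp-respecting injection $g: \A \raw \Ba^d$. By Proposition \ref{std}(1), every finite $Y \subseteq \Ba$ has an embedding $u$ into some $\{0,1\}^Q$ such that the type in $H(Q)$ of an $r$-tuple from $u(Y)^d$ is a function of its type in $\Ba^d$. By Observation \ref{pigeon}, one function serves for all $Y$. It defines a structure on the set $\Ba^d$ whose finite substructures lie in $\K^<$. Let $f$ embed this structure into $\A$. Then $f$ is a qftp-respecting injection, and $f \circ g$ is an embedding by \eqref{decode}.
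\end{proof}

For the converse we realize a consistent partial structure by words. The difficulty is to arrange the columns needed by the different faces in a single linear order.

\begin{proof}[Proof that (a) implies (d)]
Let $V$ be a consistent partial $\K$-structure. We take $V \subseteq \mathbb{Q}$, and order all structures on subsets of $\mathbb{Q}$ by the usual order. Call a member of $\K^<$ \emph{small} if it has at most $3|V|$ elements. Choose a finite $C \subseteq \A$ containing a copy of every small structure. By Theorem \ref{main}(3), $C$ has a single-valued chart $(E,g)$.

The set $E$ lies in a finite subalgebra $\{0,1\}^P$. Identify a tagged tuple $(i,\ov{b})$ with the word whose letter at $p$ is $i$ followed by the column of $\ov{b}$ at $p$. Then $g$ maps $C$ into $\Sigma^P$ for a finite alphabet $\Sigma$, and:
\begin{enumerate}[label=(W\arabic*)]
\item $\pat(g(\ov{c}))$ depends only on the type of $\ov{c}$;
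\item for every finite nonempty linear order $Q$ there is $f: \Sigma^Q \raw \A$ such that $\pat(\ov{w}) = \pat(g(\ov{c}))$ implies $f(\ov{w}) \sim \ov{c}$.
\end{enumerate}
To see (W2), regard $\{0,1\}^Q$ as a subalgebra of $\Ba$. By ultrahomogeneity, each such $\ov{w}$ is $u(g(\ov{c}))$ for some $u \in \Emb(E,\Ba)$. Finitely many $u$ suffice, and we apply Definition \ref{lsr}(ii) to a set $Y$ containing their ranges.

For a small $X$, let $P(X)$ be the set of columns of $g$ on a copy of $X$, viewed as functions $X \raw \Sigma$ and ordered by first occurrence. By (W1), the choice of copy does not matter. If $X \subseteq D$ are small and $p \in P(X)$, let $p^D$ be the least member of $P(D)$ extending $p$. This is the column at the first position where $p$ occurs. So $p \mapsto p^D$ is strictly increasing, and $(p^D)^{D'} = p^{D'}$ for small $D' \supseteq D$.

An \emph{event} is a pair $(X,p)$, where $X \in \K^<$ is a structure on at most $|V|$ rationals and $p \in P(X)$. Events $(X,p)$ and $(Y,q)$ are \emph{compatible} if $X$ and $Y$ agree on their intersection. In that case write $(X,p) \preceq (Y,q)$ if $p^U \leq q^U$, where $U$ is the free amalgam of $X$ and $Y$. Write $\prec$ if the inequality is strict.

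Given an event $(X,p)$ and $v \in X$, replace $v$ by a new rational $v'$, so close to $v$ that no point under consideration lies between them. This gives an event $(X',p')$ compatible with $(X,p)$. The free amalgams of $X$ and $X'$ obtained from the choices $v'<v$ and $v'>v$ are isomorphic, with the roles of the two events exchanged. So for one of these choices, $(X',p') \preceq (X,p)$. We call this \emph{lowering} the event at $v$. All the amalgams formed below are small.

\smallskip
\noindent\emph{Claim 1. If a small structure $D$ on a subset of $\mathbb{Q}$ has $X$ and $Y$ as substructures, then $p^D \leq q^D$ if and only if $(X,p) \preceq (Y,q)$.}

Suppose that $p^D \leq q^D$. We may assume that $D$ has domain $X \cup Y$. Lower $(X,p)$ at each point of $X \setminus Y$ in turn, obtaining events $(X,p) = (X_0,p_0), \ldots, (X_l,p_l)$. Let $D_0=D$, and let $D_{i+1}$ be the free amalgam of $D_i$ and $X_{i+1}$. It contains the free amalgam of $X_i$ and $X_{i+1}$, so
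$$p_l^{D_l} \leq \cdots \leq p_0^{D_l} \leq q^{D_l}.$$
Any tuple in a relation of $D_l$, other than the order, that contains a new point lies in some $X_i$, and so avoids $Y \setminus X$. Thus $D_l$ induces the free amalgam on $X_l \cup Y$. This is isomorphic, as an ordered structure, to the free amalgam of $X$ and $Y$. Hence $(X,p) \preceq (Y,q)$, strictly if $p^D<q^D$. The claim follows by symmetry.

\smallskip
\noindent\emph{Claim 2. There are no pairwise compatible events $\xi_0 \preceq \xi_1 \preceq \xi_2 \preceq \xi_0$ with one of the inequalities strict.}

Take a counterexample, with structures $X_0,X_1,X_2$, in which as few points as possible lie in exactly two of the $X_i$. Suppose that $v$ is such a point. After a cyclic shift, $v \in (X_0 \cap X_1) \setminus X_2$. Lower $\xi_0$ at $v$ to get $\xi_0'$, with structure $X_0'$. Since $v \notin X_2$, the event $\xi_0'$ compares with $\xi_2$ just as $\xi_0$ does. Freely amalgamate $X_0$ with $X_1$, and then the result with $X_0'$. Claim 1, applied in this structure, gives $\xi_0' \preceq \xi_1$, strictly if $\xi_0 \prec \xi_1$. So $\xi_0',\xi_1,\xi_2$ is a counterexample with fewer such points, which is impossible.

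Therefore any two of the $X_i$ have the same intersection. Their free amalgam $D$ over this intersection lies in $\K^<$. By Claim 1 we obtain a strict cycle in the linear order $P(D)$, a contradiction. This proves Claim 2.

\smallskip
Let $Q$ be the set of events $(S,p)$ in which $S$ is a face. These are pairwise compatible, so $\preceq$ is a total preorder on $Q$ by Claim 2. Break ties arbitrarily to make $Q$ a linear order. Fix the structures $S^v$ of Definition \ref{partial}, and for $v \in V$ define $w_v \in \Sigma^Q$ by
$$w_v(S,p) = p^{S^v}(v).$$

Fix a face $S'$ and consider the columns of $(w_v)_{v \in S'}$. For $q \in P(S')$, the column at $(S',q)$ is $q$. For any position $(S,p)$, let $D$ be the structure on $S \cup S'$ given by consistency. Since $p^D$ extends $p^{S^v}$ for all $v \in S'$, the column at $(S,p)$ is the restriction $q \in P(S')$ of $p^D$. Moreover $q^D \leq p^D$, so $(S',q) \preceq (S,p)$ by Claim 1.

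Thus the columns are exactly the members of $P(S')$, and the first occurrence of $q$ is $\preceq$-equivalent to $(S',q)$. As $q<q'$ implies $(S',q) \prec (S',q')$, the pattern of $(w_v)_{v \in S'}$ is that of $g$ on a copy of $S'$. By (W2), the map $v \mapsto f(w_v)$ is an embedding on every face. The pullback of its unordered image to $V$ is a completion, by Observation \ref{pull}.
\end{proof}

\section{there is no universal source}

\begin{thm}\label{nouniv}
Let $\B$ be any countable structure with RP. There is an ordered, ultrahomogeneous, $\aleph_0$-categorical relational structure $\A$ with RP that does not reduce to $\B$. Equivalently, $\A$ is not a local semi-retraction of $\B$.
\end{thm}

A reduction bounds the sizes of Ramsey configurations in $\A$ in terms of those in $\B$. We will make the configurations for edge colorings of triangles too large. To keep $\A$ $\aleph_0$-categorical, we need a coloring property that survives amalgamation over small sets. Graphs are finite and simple unless stated otherwise, and ``$N$-colorable'' refers to proper vertex colorings.

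\begin{dfn}
For $w \geq 2$, let $k_w = \binom{2w}{2}$. A graph is \textbf{$w$-good} if for every set $S$ of at most $2w$ vertices, the edges not contained in $S$ can be colored with $k_w$ colors so that every triangle not contained in $S$ has two edges that receive different colors.
\end{dfn}

\begin{prop}\label{good}
\begin{enumerate}
\item Every graph with a homomorphism to a $w$-good graph is $w$-good. In particular, every $2w$-colorable graph is $w$-good.
\item A free amalgam of two $w$-good graphs over at most $w$ vertices is $w$-good.
\end{enumerate}
\end{prop}

\begin{proof}
Note that a triangle not contained in $S$ has at least two edges not contained in $S$. So $K_{2w}$ is $w$-good, using distinct colors on all edges.

(1) Let $h: G' \raw G$ be a homomorphism and let $S \subseteq G'$ be given. Color $G$ as required for $h(S)$, and give the edges inside $h(S)$ distinct colors. Pull this coloring back to the edges of $G'$ not contained in $S$. A triangle whose image is not inside $h(S)$ has two differently colored edges by the choice of coloring. In any other triangle, the three edges have images of distinct colors.

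(2) Let $G$ be the free amalgam of $G_1$ and $G_2$ over $X$, and let $S$ be given. By symmetry assume that $|S \setminus G_1| \leq w$. Then $S_2 = X \cup (S \setminus G_1)$ has at most $2w$ elements. Color $G_1$ as required for $S \cap G_1$, and color $G_2$ as required for $S_2$. No edge is colored twice. The edges still to be colored lie inside $S_2$ but not inside $X$. Give them distinct colors not used inside $X$, which is possible because $S_2$ spans at most $k_w$ edges.

The only triangles left to check lie inside $S_2$, but neither inside $X$ nor inside $S$. Such a triangle has vertices $s \in S \setminus G_1$ and $x \in X \setminus S$. Both of its edges at $x$ are colored, and the color of $sx$ is used only once inside $S_2$.
\end{proof}

Write $G \raw (K_3)_k$ if every $k$-coloring of the edges of $G$ has a monochromatic triangle. The next proposition is an instance of the iterated partite construction of \nes\ and R\"{o}dl, as used in \cite{hn}. We include a proof of the form we need.

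\begin{prop}\label{sparse}
If $K_N \raw (K_3)_k$, then for every $n$ there is an $N$-colorable graph $G \raw (K_3)_k$ whose subgraphs on at most $n$ vertices are $3$-colorable.
\end{prop}

\begin{proof}
For $n=1$ take $K_N$. Let $G$ work for $n$, with edges $A_1,\ldots,A_m$. We build graphs $P_0,\ldots,P_m$ with homomorphisms $\pi$ to $G$. Let $P_0$ be the disjoint union of the triangles of $G$.

Given $P_{i-1}$, let $Q$ be the graph induced on $\pi^{-1}(A_i)$, with edge set $\Lambda$. If $\Lambda$ is empty, put $P_i=P_{i-1}$. Otherwise use the Hales--Jewett theorem \cite{hj} to choose $M$ such that every $k$-coloring of $\Lambda^M$ has a monochromatic combinatorial line. Let $Q'$ be the graph on the $M$-tuples from $Q$ whose entries lie in a single fiber of $\pi$, with coordinatewise adjacency. Its edges correspond to $\Lambda^M$. Each line gives an induced copy of $Q$ in $Q'$ that respects $\pi$: send $v$ to the tuple that has $v$ in the moving coordinates and, in each fixed coordinate, the end of the fixed edge in the fiber of $v$. Extend each of these copies to a copy of $P_{i-1}$, using new vertices each time. The union of $Q'$ and these copies is $P_i$, and the copies are induced.

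Every $k$-coloring of the edges of $P_i$ has a copy of $P_{i-1}$ in which the edges over $A_i$ have one color. So every $k$-coloring of the edges of $P_m$ has a copy of $P_0$ in which the color of an edge depends only on its image in $G$. Hence $P_m \raw (K_3)_k$. Also $P_m$ is $N$-colorable, since it maps to $G$.

We show by induction on $i$ that every set $S$ of at most $n+1$ vertices of $P_i$ is $3$-colorable. This is clear if $i=0$ or if $S$ lies in one copy of $P_{i-1}$. Otherwise, fix two different colors for the ends of $A_i$, and color $S \cap Q'$ through $\pi$. Each copy of $P_{i-1}$ meets $S$ in a set $S'$ of size at most $n$. So $\pi(S')$ has a proper $3$-coloring in $G$. As $A_i$ is an edge, we may permute its colors to agree with the fixed ones on $\pi(S') \cap A_i$. The pullbacks of these colorings combine to a proper coloring of $S$.
\end{proof}

Fix positive integers $(n_w)_{w \geq 2}$. Let $\G_w$ be the class of graphs whose subgraphs on at most $n_w$ vertices are $w$-good, and let $\G = \bigcap_{w \geq 2} \G_w$.

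For a finite set $X$, an \emph{$X$-graph} is a graph whose vertex set contains $X$. For $X$-graphs $H$ and $J$, let $H \oplus_X J$ be their union, after making them disjoint outside $X$. They need not have the same edges inside $X$. Write $H \equiv_X H'$ if, for all $X$-graphs $J$,
$$H \oplus_X J \in \G \Leftrightarrow H' \oplus_X J \in \G.$$

\begin{prop}\label{class}
\begin{enumerate}
\item $\G$ is closed under disjoint unions, and contains every graph with a homomorphism to a member of $\G$.
\item For each $X$, the relation $\equiv_X$ has finitely many classes.
\item For every $N$ there is $l$ such that an $N$-colorable graph is in $\G$ whenever all its subgraphs on at most $l$ vertices are.
\item For every $k$ there is $G \in \G$ with $G \raw (K_3)_k$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{good}, each $\G_w$ is closed under homomorphic preimages and under free amalgams over at most $w$ vertices. This gives (1).

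For (2), let $R_H$ be the set of edges of $H$ inside $X$. Then $H \oplus_X J$ is the free amalgam of $H \cup R_J$ and $J \cup R_H$. So it belongs to $\G' = \bigcap_{w \geq |X|} \G_w$ exactly when these two graphs do. This depends on $H$ only through $R_H$ and the family of edge sets $R$ on $X$ with $H \cup R \in \G'$. For $w<|X|$, whether $H \oplus_X J \in \G_w$ depends on $H$ only through the isomorphism types over $X$ of its induced subgraphs on $X$ and at most $n_w$ further vertices. Altogether there are finitely many possibilities for these data.

An $N$-colorable graph lies in $\G_w$ for all $w \geq N$, so (3) holds for any $l$ exceeding all $n_w$ with $w<N$. Since $3$-colorable graphs lie in $\G$, (4) follows from (3), Ramsey's theorem and Proposition \ref{sparse}.
\end{proof}

We now turn $\G$ into a Ramsey class. The method of recording how a graph can be glued along a tuple goes back to \cite{css,bhm,hn}.

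\begin{prop}\label{lift}
There are an ordered, ultrahomogeneous, $\aleph_0$-categorical relational structure $\A$ with RP and an infinite graph $\Gamma$ on $\A$ such that adjacency in $\Gamma$ depends only on $2$-types, and the finite subgraphs of $\Gamma$ are, up to isomorphism, the members of $\G$.
\end{prop}

\begin{proof}
Call an $X$-graph $H \in \G$ \emph{$X$-maximal} if $H \oplus_X J \equiv_X H$ whenever $H \oplus_X J \in \G$. We record four facts.
\begin{enumerate}[label=(M\arabic*)]
\item Every $X$-graph $H \in \G$ is a subgraph of an $X$-maximal graph. Indeed, by Proposition \ref{class}(2) we may choose $H' \in \G$ containing $H$ for which $\{J \mid H' \oplus_X J \in \G\}$ is minimal.
\item If $Y \subseteq X$, then $\equiv_X$ implies $\equiv_Y$, and $X$-maximal graphs are $Y$-maximal. To see this, view a $Y$-graph as an $X$-graph by adding isolated vertices.
\item If $H$ is $X$-maximal and is a subgraph of $H' \in \G$, then $H' \equiv_X H$. Indeed, $H'$ and $H \oplus_X H'$ have homomorphisms to each other that fix $X$.
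\item If $H \in \G$ and $H \equiv_X H'$, then $H \oplus_X H' \in \G$. Indeed, $H \oplus_X H$ maps to $H$.
\end{enumerate}

Let $L$ consist of $<$ and, for each $n \geq 1$, an $n$-ary symbol for each equivalence class of $\{1,\ldots,n\}$-maximal graphs. A finite linear order $X$ and an $X$-maximal graph $H$ \emph{represent} the $L$-structure on $X$ in which each injective tuple lies in the relation naming the class of $H$ over that tuple. Let $\K$ be the class of structures so represented. It is hereditary by (M2), and has finitely many members of each size up to isomorphism.

The class $\K$ has strong amalgamation. Suppose that $H$ and $H'$ represent structures on $X$ and $X'$ that agree on $Y = X \cap X'$. Then $H \oplus_Y H' \in \G$ by (M4), or by Proposition \ref{class}(1) if $Y$ is empty. Extend this graph to an $(X \cup X')$-maximal one and amalgamate the orders. By (M3), the result represents an amalgam.

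We verify the remaining hypothesis of Theorem \ref{hn}. Let $Z_0$ have $m$ elements. Choose $b$ so that every member of $\K$ of size at most $m$ is represented by a graph with at most $b$ vertices. Take $l$ from Proposition \ref{class}(3) for $N=m+b$, and put $n=ml^2$. Let $Z$ satisfy (1)--(3) of Theorem \ref{hn}. Every irreducible $X \subseteq Z$ has at most $m$ elements. Choose a graph $H_X$ representing it, with at most $b$ vertices, those outside $X$ being new. Let $G$ be the union of all the $H_X$. It is $N$-colorable: color $Z$ by its map to $Z_0$, and use $b$ other colors for the new vertices.

A subgraph of $G$ on at most $l$ vertices is covered by at most $l^2$ of the graphs $H_X$. The corresponding sets $X$ cover at most $n$ points of $Z$. So their union has a homomorphism-embedding $h$ to some $W \in \K$, represented by $H$, say. Glue these graphs $H_X$ to $H$ along $h$, one at a time. By (M2)--(M4), at each step the graph stays in $\G$ and stays $\equiv_W H$. Our subgraph maps to the result, so it is in $\G$. Hence $G \in \G$.

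Extend $G$ to a $Z$-maximal graph, and linearly order the set $Z$ so that its map to $Z_0$ is weakly increasing. This represents a member of $\K$. By (M3), the identity is a homomorphism-embedding from $Z$ to it. So $\K$ has RP by Theorem \ref{hn}. Its \fr\ limit $\A$ has few types, and is therefore $\aleph_0$-categorical.

Join distinct $x,y \in \A$ in $\Gamma$ if adding the edge $xy$ to a graph representing $\{x,y\}$ gives a member of $\G$. This depends only on the type of $(x,y)$. If $H$ represents a finite $X \subseteq \A$, then by (M2) and (M3) we may add the edges of $\Gamma$ inside $X$ to $H$ one at a time without leaving $\G$. So the finite subgraphs of $\Gamma$ lie in $\G$. Conversely, any $G \in \G$ with vertex set $X$ extends to an $X$-maximal graph, and so is isomorphic to a subgraph of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nouniv}]
List all pairs of finite subsets of $\B$ as $(C_w,D_w)_{w \geq 2}$. Choose finite sets $Y_w \raw (D_w)^{C_w}_{k_w}$ in $\B$, and integers $n_w > 2\,|\Emb(C_w,Y_w)|$. Let $\A$ and $\Gamma$ be given by Proposition \ref{lift} for this sequence.

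Color each edge of $\Gamma$ by the type of its increasing enumeration. By Proposition \ref{class}(4) there is a monochromatic triangle $D$. Let $C$ be one of its edges, so that all three edges of $D$ are copies of $C$.

Suppose that $\A$ reduces to $\B$. Then $(C^\#,D^\#) = (C_w,D_w)$ for some $w$. Take $\varphi$ for $Y_w$. The ranges of the maps $\varphi(t)$, for $t \in \Emb(C_w,Y_w)$, are edges of $\Gamma$ covering at most $n_w$ vertices. So they form a $w$-good graph. Taking $S=\emptyset$, color its edges with $k_w$ colors so that no triangle is monochromatic, and give $t$ the color of the range of $\varphi(t)$. Some $u \in \Emb(D_w,Y_w)$ is homogeneous. For the corresponding $v$, all three edges of $v(D)$ lie in our graph and have the same color, a contradiction.
\end{proof}

\begin{rmk}\label{cat}
The proof uses only that there are countably many pairs $(C_w,D_w)$ and that the sets $\Emb(C_w,Y_w)$ are finite. It therefore applies to any category with RP that has finite hom-sets and countably many objects up to isomorphism: the age of some $\aleph_0$-categorical structure with RP has no pre-adjunction to that category.
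\end{rmk}

\section{applications}

We say that a free amalgamation class in a finite relational signature is \emph{reached from $\Ba$} if it satisfies the equivalent conditions of Theorem \ref{range}. A \emph{minimal forbidden structure} for $\K$ is a finite structure outside $\K$ whose proper substructures all lie in $\K$. By free amalgamation, such a structure is irreducible.

\begin{cor}\label{binary}
A free amalgamation class in a finite signature of arity at most $2$ is reached from $\Ba$ if and only if all its minimal forbidden structures have at most four elements. In particular, for $n \geq 3$, the $K_n$-free graphs are reached from $\Ba$ if and only if $n \leq 4$.
\end{cor}

\begin{proof}
Let $F$ be a minimal forbidden structure with at least five elements. Take its substructures of sizes $1$ and $2$ as faces. Its substructures of size at most $4$ witness consistency. The only candidate for a completion is $F$ itself, so (d) fails.

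Conversely, suppose that all minimal forbidden structures have at most four elements, and let $U$ be the union of the faces of a consistent partial structure. If $U \notin \K$, then $U$ contains a minimal forbidden $F$. All pairs from $F$ are faces, since $F$ is irreducible. As $F$ is not a face, $F = S \cup S'$ for two such pairs. For $a \in S$ and $v \in S'$, the consistency condition for $S$ and the face $\{a,v\}$ shows that $S^v$ agrees with $F$ on $\{a,v\}$. So the member of $\K$ on $S \cup S'$ given by consistency agrees with $F$ on all pairs, and equals $F$. This is a contradiction, so $U$ is a completion.
\end{proof}

\begin{cor}\label{hyper}
Let $n > r \geq 3$. The $r$-uniform hypergraphs with no complete subhypergraph on $n$ vertices are reached from $\Ba$ if and only if $n=r+1$.
\end{cor}

\begin{proof}
Let $n=r+1$. Suppose that the union of the faces of a consistent partial structure is complete on $S \cup \{v\}$, where $|S|=r$ and $v \notin S$. Every $r$-subset of $S \cup \{v\}$ is then a face, and consistency makes it an edge of $S^v$. This contradicts $S^v \in \K$. So the union is a completion.

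Let $n \geq r+2$. Take the complete hypergraph on $n$ vertices, with its nonempty subsets of size at most $r$ as faces. There is no completion. To see consistency, let each $S^v$ be complete, and on $S \cup S'$ take only the edges lying in $S'$ or in some $S^v$, $v \in S'$. Any $n$ vertices of $S \cup S'$ include two outside $S$, and these lie together in at most one edge. A complete hypergraph on $n$ vertices would have $\binom{n-2}{r-2}>1$ edges through them.
\end{proof}

\begin{rmk}
The proof of (d)$\Rightarrow$(b) does not use RP for $\K^<$. So it derives RP for ordered $K_4$-free graphs directly from the dual Ramsey theorem. The negative results concern reductions in the sense of Definition \ref{red}. They do not rule out other kinds of derivation, such as the partite construction.
\end{rmk}

Next we separate the three mechanisms. For $\kappa \leq \omega$, let $\A_\kappa$ be the \fr\ limit of the finite ordered graphs whose edges carry labels from $\kappa$.

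\begin{cor}\label{strict}
\begin{enumerate}
\item For large finite $\kappa$, there is a pre-adjunction from $\age(\A_\kappa)$ to $\age(\Ba)$, but $\A_\kappa$ is not a semi-retraction of $\Ba$.
\item $\A_\omega$ is a local semi-retraction of $\Ba$, but there is no pre-adjunction from $\age(\A_\omega)$ to $\age(\Ba)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The pre-adjunction exists by Corollary \ref{binary}. In a semi-retraction, $g(\ov{a}) \sim g(\ov{b})$ implies $\ov{a} \sim \ov{b}$. This is impossible once $\kappa$ exceeds the number of $2$-types of $\Ba$.

(2) Every finite subset of $\A_\omega$ lies in a copy of $\A_\kappa$ for some finite $\kappa$, and so has a chart. Suppose that $F,H,\Phi$ is a pre-adjunction, and let $C$ be a single point. The pairs of embeddings $F(C) \raw \Ba$ realize some finite number $m$ of types. Let $D$ be a finite graph using $m+1$ labels. For a large finite subalgebra $Y$, color each pair $(t,t')$ from $\Emb(F(C),Y)$ by the label of the edge between the points $\Phi(t)$ and $\Phi(t')$, using one extra color if there is no edge with a label from $D$. By Proposition \ref{std}(1) there is $u \in \Emb(F(D),Y)$ on whose range at most $m$ colors occur. But every point of $\Phi(u)(D)$ has the form $\Phi(u \circ s)$, so at least $m+1$ colors occur.
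\end{proof}

Thus a pre-adjunction between ages need not yield a semi-retraction between the structures, which answers the question of \bart\ and Scow as recorded in \cite{prss}. By Theorem \ref{main}, a pre-adjunction between ages of locally finite structures, the second of which has RP, always yields a local semi-retraction.

The structure built in Theorem \ref{nouniv} has relations of unbounded arity. We do not know whether this can be avoided.

\begin{quest}
Is there a countable structure with RP to which every ultrahomogeneous structure with RP in a finite relational signature reduces?
\end{quest}

\end{document}
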